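\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\sat}{\textsc{3-SAT}}
\newcommand{\maxtt}{\textsc{MaxTT}}
\newcommand{\maxct}{\textsc{MaxCT}}

\title{(Arc-disjoint) cycle packing in tournaments:\\ a short proof of \NP-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problems \maxct\ and \maxtt\ ask for as many arc-disjoint directed cycles,
respectively directed triangles, as possible in a tournament. Bessy, Bougeret and
Thiebaut proved that both are \NP-hard, even when a minimum feedback arc set is given
and one only asks for a packing of that size.

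We give a short, self-contained proof of this theorem. Our reduction from \sat\ has
no variable gadget: it uses five vertices for each clause and two vertices for each
pair of contradictory literal occurrences. One argument handles cycles and triangles
together, and a double count shows that the given feedback arc set is minimum. As in
the original proof, the tournament has linearly many vertices.
\end{abstract}

\section{Introduction and related work}

\subsection*{Tournament}
A \emph{tournament} is a digraph with exactly one arc between any two distinct
vertices. Paths and cycles are always directed, and a \emph{triangle} is a cycle of
length three. A \emph{feedback arc set} (FAS) is a set of arcs meeting every cycle.
Once the vertices are linearly ordered, an arc $vw$ is \emph{forward} if $v<w$ and
\emph{backward} otherwise. The backward arcs determine the tournament, and they form a
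FAS.

\subsection*{Considered problems}
A \emph{cycle packing} is a family of pairwise arc-disjoint cycles. It is a
\emph{triangle packing} if all its members are triangles. The problems \maxct\ and
\maxtt\ ask for a largest cycle packing and a largest triangle packing of a
tournament. Their parameterized versions, $k$-\maxct\ and $k$-\maxtt, ask for a
packing of size $k$.

No packing is larger than a FAS. In \textsc{Tight}-\maxct\ and \textsc{Tight}-\maxtt,
the tournament comes with an ordering whose backward arcs form a minimum FAS, and the
question is whether some packing has that size.

\subsection*{Related work}
Finding a minimum FAS of a tournament is \NP-hard~\cite{Alon,CTY}. Krithika, Sahu,
Saurabh and Zehavi~\cite{KSSZ} conjectured the same for cycle packing. Bessy, Bougeret
and Thiebaut~\cite{BBT} proved it, for cycles, for triangles and for the tight
versions; see also the joint journal paper~\cite{Journal}. On the positive side, both
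papers contain parameterized algorithms and kernels, and Song, Yang and
Zang~\cite{SYZ} give a combinatorial polynomial algorithm for weighted cycle packing in
cycle Mengerian tournaments.

The reduction of~\cite{BBT} is the only proof of hardness that we know of. It uses
six-vertex variable gadgets, clause gadgets, and a dummy triangle attached to all the
variable gadgets. Its analysis has three separate parts. The first sorts the triangles
of a packing into eight types. The second rebuilds a cycle packing into a triangle
packing. The third bounds the size of an arbitrary FAS by a case analysis.

\subsection*{Our contributions}
In Section~\ref{sec:hard} we reprove all the hardness results of~\cite{BBT}. (Its
algorithmic results are not considered here.) The new ingredient is the gadget. Each
clause selects one literal by routing a path through the corresponding vertex. This
uses up one arc entering that vertex and one arc leaving it. The first loss is detected
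on the left of the clauses and the second on their right, so each literal occurrence
can be tested against two others.

Variable gadgets and dummy vertices then become unnecessary, and so do the three parts
of the analysis above. The paths of a packing are forced one after the other, whatever
the lengths of its cycles, so nothing has to be sorted or rebuilt. The bound on the FAS
follows by selecting in turn the first, second and third literal of every clause.

Several ideas are borrowed. From~\cite{BBT} we keep the way of filling the space
between gadgets with a blown-up Steiner triple system, and the use of arcs inside a
gadget as a scarce resource. We take the lines of $\Z_3^h$ as the triple system, so no
existence theorem is needed. Selecting one literal per clause while avoiding conflicts
goes back to Karp~\cite{Karp}. The cycle of implications which limits the number of
occurrences is Tovey's~\cite{Tovey}, and formulas with two occurrences of each literal
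are studied in~\cite{BKS}. The \NP-hardness proof assumes only that \sat\ is \NP-hard.

\section{Notations}
We write $(v,w,z)$ for the triangle with arcs $vw$, $wz$ and $zv$. A path is
\emph{forward} if all its arcs are. Such a path stays between its two ends in the
ordering.

Suppose that an ordered tournament has exactly $k$ backward arcs and a cycle packing of
size $k$. Every cycle contains a backward arc, so each cycle of the packing contains
exactly one, and all of them are used. The cycle containing the backward arc $wv$ thus
consists of $wv$ and a forward path from $v$ to $w$, which we call the \emph{route} of
$wv$. The routes are pairwise arc-disjoint. A route is never a single arc, since $vw$
is not an arc when $wv$ is.

\section{\NP-hardness}\label{sec:hard}

\subsection{Reduction}
We start from an instance of \sat\ with $m\ge 1$ clauses of three literals each. A
literal may be repeated in a clause, and occurrences are counted with multiplicity.

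\paragraph*{The formula $F$.}
For each variable $x$, replace its $r$ occurrences by new variables $x_i$, $i\in\Z_r$,
keeping the signs. For each $i$, add a new variable $y_i$ and the clauses
\[
(\bar x_i\vee y_i\vee y_i)\qquad\text{and}\qquad(\bar y_i\vee\bar y_i\vee x_{i+1}).
\]
They say that $x_i\Rightarrow y_i\Rightarrow x_{i+1}$, that is, all the $x_i$ and $y_i$
are equal. So satisfiability is unchanged. Let $N=3^h$ be the least power of $3$ with
$N\ge 21m$, and add clauses on three fresh variables each until there are $N$ clauses.
In the resulting formula $F$, every literal occurs at most twice, and no clause
contains two opposite literals.

A \emph{conflict} is a pair of occurrences of opposite literals. Its two members lie in
different clauses. A \emph{selection} is a set consisting of one occurrence from each
clause. Thus $F$ is satisfiable if and only if some selection contains no conflict.

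Number the occurrences of each literal with distinct numbers from $\{1,2\}$. Call a
conflict \emph{left} if its members have the same number, and \emph{right} otherwise.
Then \emph{each occurrence is in at most one left conflict and at most one right
conflict}. The padding clauses create no conflict, so there are at most $21m\le N$
conflicts of each kind.

\paragraph*{The three layers.}
The ordered vertex set consists of three consecutive \emph{layers} $L<M<R$. Each layer
consists of $N$ consecutive \emph{blocks}.
\begin{itemize}
\item A block of $L$ has two vertices $a<a'$. Each left conflict is given its own block
of $L$.
\item A block of $M$ has five vertices $s<u_1<u_2<u_3<t$. Each clause is given its own
block of $M$, and we identify its three occurrences with $u_1,u_2,u_3$.
\item A block of $R$ has two vertices $b'<b$. Each right conflict is given its own
block of $R$.
\end{itemize}

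\paragraph*{The filling arcs.}
The arcs between different blocks of the same layer are called \emph{filling arcs}. In
a layer whose blocks have $q$ vertices, identify the vertices with the elements of the
group $\Z_3^h\times\Z_q$, so that the first coordinate names the block. If $v$ and $w$
lie in different blocks, then $-v-w$ lies in a third block, which depends only on the
blocks of $v$ and $w$. Hence every such pair lies in exactly one triple of sum zero,
and this triple meets three blocks. Orient each of these triples $v<w<z$ as the
\emph{filling triangle} $(v,w,z)$. The following is immediate.

\begin{observation}\label{obs:fill}
The filling triangles partition the filling arcs, and each has one backward arc and two
forward arcs. All the arcs between two blocks of the same layer have the same
direction.
\end{observation}

\paragraph*{The tournament $\T$.}
Apart from filling arcs, the backward arcs of $\T$ are the following (see
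Figure~\ref{fig:gadget}):
\begin{itemize}
\item $u_3u_1$ and $ts$, in each block of $M$;
\item $ua$, for each left conflict, with block $\{a,a'\}$, and each of its two members
$u$;
\item $bu$, for each right conflict, with block $\{b',b\}$, and each of its two members
$u$.
\end{itemize}
All remaining arcs are forward. Let $k$ be the total number of backward arcs, filling
arcs included. The tournament $\T$ is built in polynomial time and has $9N=O(m)$
vertices, so $k=O(m^2)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm}]
\node[v] (a)  at (0,0)    {$a$};
\node[v] (ap) at (1.1,0)  {$a'$};
\node[v] (s)  at (3.3,0)  {$s$};
\node[v] (u1) at (4.4,0)  {$u_1$};
\node[v] (u2) at (5.5,0)  {$u_2$};
\node[v] (u3) at (6.6,0)  {$u_3$};
\node[v] (t)  at (7.7,0)  {$t$};
\node[v] (bp) at (9.9,0)  {$b'$};
\node[v] (b)  at (11,0)   {$b$};
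\draw[->] (u3) to[bend right=45] (u1);
\draw[->] (t)  to[bend right=55] (s);
\draw[->] (u2) to[bend left=35]  (a);
\draw[->] (b)  to[bend left=35]  (u2);
\node at (0.55,0.8)  {in $L$};
\node at (5.5,1.6)   {in $M$};
\node at (10.45,0.8) {in $R$};
\end{tikzpicture}
\caption{A clause block and the blocks of the two conflicts containing $u_2$. The arcs
among these nine vertices which are not drawn go from left to right.}
\label{fig:gadget}
\end{figure}

\subsection{Proof of the reduction}
With any selection $S$, whether or not it contains a conflict, we associate a family
$\Delta(S)$ of $k$ triangles, one for each backward arc. It consists of all the filling
triangles and of the triangles below. In the last two rows, $s$ and $t$ belong to the
block of $u$.
\[
\begin{array}{c|l}
\text{backward arc}&\text{triangle}\\ \hline
u_3u_1&(u_1,u_2,u_3)\\
ts&(s,u,t),\text{ where $u$ is the member of $S$ in this block}\\
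ua&(a,a',u)\text{ if }u\in S,\quad (a,s,u)\text{ if }u\notin S\\
bu&(u,b',b)\text{ if }u\in S,\quad (u,t,b)\text{ if }u\notin S
\end{array}
\]

\begin{lemma}\label{lem:family}
The arc $aa'$ or $b'b$ of a conflict lies in as many triangles of $\Delta(S)$ as the
conflict has members in $S$. Every other arc lies in at most one triangle of
$\Delta(S)$.
\end{lemma}

\begin{proof}
The first statement is read from the table. Backward arcs, filling arcs, and the arcs
$u_1u_2$ and $u_2u_3$ are used once each. An arc $a'u$ can only be used for the
backward arc $ua$. An arc $as$ can only be used for a backward arc $ua$ with $u$ in the
block of $s$, and there is at most one such $u$, because the members of a conflict lie
in different clauses. An arc $su$ is used only by $(s,u,t)$ if $u\in S$, and otherwise
only for the left conflict containing $u$, if there is one. The arcs $ub'$, $tb$ and
$ut$ are treated in the same way with right conflicts. No other arc is used.
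\end{proof}

\begin{theorem}\label{thm:reduc}
The following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is satisfiable;
\item[(ii)] $\T$ has a triangle packing of size $k$;
\item[(iii)] $\T$ has a cycle packing of size $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $S$ is a selection containing no conflict, then $\Delta(S)$ is a triangle packing by
Lemma~\ref{lem:family}. So (i) implies (ii), and (ii) trivially implies (iii). Assume
(iii), and consider the routes of the $k$ backward arcs.

\emph{Filling arcs.} The cycle through a backward filling arc stays in one layer. It
cannot meet exactly two blocks, by Observation~\ref{obs:fill}. So it meets at least
three, and its route uses at least two forward filling arcs. There are exactly twice as
many forward filling arcs as backward ones. Therefore \emph{the route of a non-filling
arc uses no filling arc}.

\emph{Clauses.} In a block of $M$, the route of $u_3u_1$ must be $u_1u_2u_3$. No
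forward arc among $u_1,u_2,u_3$ is left, so the route of $ts$ is $sut$ for some
$u\in\{u_1,u_2,u_3\}$. These vertices $u$ form a selection $S$. For $u\in S$, these two
routes use all the forward arcs incident with $u$ inside its block.

\emph{Conflicts.} Let $u\in S$ belong to a left conflict with block $\{a,a'\}$. The
route of $ua$ cannot enter $u$ from the block of $u$, whose arcs at $u$ are taken, nor
by a filling arc. So it enters $u$ from $L$, and all its earlier vertices lie in $L$.
It starts at $a$, uses no filling arc and is not a single arc, so it is $aa'u$.
Likewise, if $u\in S$ belongs to a right conflict with block $\{b',b\}$, then the route
of $bu$ must go from $u$ directly into $R$, so it is $ub'b$. Each arc $aa'$ or $b'b$
lies on at most one route. Hence $S$ contains no conflict, and $F$ is satisfiable.
\end{proof}

Since \sat\ is \NP-hard, we obtain the main result.

\begin{theorem}
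Both \maxtt\ and \maxct\ are \NP-hard.
\end{theorem}

For the tight versions, it remains to see that the backward arcs form a minimum FAS,
even when $F$ is not satisfiable.

\begin{lemma}\label{lem:fas}
Every FAS of $\T$ has at least $k$ arcs.
\end{lemma}

\begin{proof}
For $i=1,2,3$, let $S_i$ select $u_i$ in every clause. List the $3k$ triangles of
$\Delta(S_1)$, $\Delta(S_2)$ and $\Delta(S_3)$, with repetitions. Each occurrence is in
exactly one $S_i$. So, by Lemma~\ref{lem:family}, the arc $aa'$ or $b'b$ of a conflict
lies in exactly two triangles of the list, and every other arc lies in at most three. A
FAS meets all $3k$ triangles, so it has at least $k$ arcs.
\end{proof}

\begin{theorem}
Both \textsc{Tight}-\maxtt\ and \textsc{Tight}-\maxct\ are \NP-hard. It is
\NP-complete to decide whether a tournament has a cycle packing and a FAS of equal size.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fas}, the ordered tournament $\T$ is a valid instance of the tight
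problems, and Theorem~\ref{thm:reduc} applies. As no packing is larger than a FAS, $\T$
has a cycle packing and a FAS of equal size exactly when it has a cycle packing of size
$k$. Such a pair is also a certificate which can be checked in polynomial time.
\end{proof}

Finally, Theorem~\ref{thm:reduc} and the bound $k=O(m^2)$ give the following, where
$O^*$ hides factors polynomial in the input size.

\begin{theorem}
If $k$-\maxtt\ or $k$-\maxct\ can be solved in time $O^*(2^{o(\sqrt k)})$, then \sat\
with $m$ clauses can be solved in time $O^*(2^{o(m)})$.
\end{theorem}

Such an algorithm for \sat\ contradicts the Exponential Time Hypothesis~\cite{IPZ}, so
this is the conditional lower bound of~\cite{BBT}. We state it as an implication
because refutations of that hypothesis were announced in 2026 (see~\cite{AfterETH}).

\end{document}
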